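\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\depth}{depth}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title[The canonical trace through vertex stars]{The canonical trace of Stanley--Reisner rings\\ through the stars of the vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyashita and Varbaro showed that, if a Cohen--Macaulay Stanley--Reisner ring is Gorenstein on the punctured spectrum, then its canonical trace is the unit ideal, the irrelevant maximal ideal or its square, and they determined the complexes giving each value. We give a short proof of their theorem from standard facts, in every dimension and over every field. It rests on one observation: a variable multiplies the canonical module into the canonical module of the star of the corresponding vertex, and the latter is cyclic.
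\end{abstract}

\maketitle

\section{Introduction}

The canonical trace $\tr(\omega_R)$ of a Cohen--Macaulay graded ring $R$ is the ideal generated by the images of all homomorphisms $\omega_R\to R$. It cuts out the non-Gorenstein locus. Following Herzog, Hibi and Stamate \cite{HHS}, one calls $R$ \emph{nearly Gorenstein} if this ideal contains the irrelevant maximal ideal $\MM$.

Miyashita \cite{M24} classified the nearly Gorenstein Stanley--Reisner rings of Krull dimension at most two, and asked whether those of higher dimension are all Gorenstein. Miyashita and Varbaro showed that they are, as part of the following theorem. Our purpose is to give a simpler proof of it.

\begin{headthm}[{\cite[Theorem A]{MV}}]\label{main}
Let $\kk$ be a field and $\Delta$ a simplicial complex such that $R=\kk[\Delta]$ is Cohen--Macaulay.
\begin{itemize}
\item[(X)] The ring $R$ is Gorenstein on the punctured spectrum if and only if $\tr(\omega_R)$ is one of $R$, $\MM$, $\MM^2$.
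\item[(Y)] One has $\tr(\omega_R)=\MM$ (equivalently, $R$ is nearly Gorenstein and not Gorenstein) if and only if $\Delta$ consists of at least three isolated vertices or is a path of length at least three.
\item[(Z)] One has $\tr(\omega_R)=\MM^2$ (equivalently, $R$ is Gorenstein on the punctured spectrum and not nearly Gorenstein) if and only if $\Delta$ is a $\kk$-homology manifold which is not $\kk$-orientable.
\end{itemize}
\end{headthm}

The proof in \cite{MV} reduces to homology manifolds by studying shortest chains of facets. It then computes the trace using Gr\"abe's description of $\omega_R$ and his embedding of it into $R$ \cite{Gr1}, his injectivity lemma for quasi-manifolds \cite{Gr2}, and a theorem on rings of Teter type \cite{GHHM}. The cases $\dim\Delta\le1$ are quoted from \cite{M24}. Kumashiro and Miyashita \cite{KM} extended this method beyond the Cohen--Macaulay case. Recently Miyashita \cite{M26} computed the canonical trace of every normal pseudomanifold, by building a pairing on $\omega_R$ from Gr\"abe's description and showing that it makes $\omega_R$ self-dual. That paper takes the reduction to pseudomanifolds and the low-dimensional cases from \cite{KM}. The results of \cite{KM,M26} go beyond Theorem~\ref{main}, and we do not reprove them.

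Our proof uses none of these tools. If $R$ is Gorenstein on the punctured spectrum, the canonical module of the star of a vertex $i$ is a cyclic submodule $Ru_i\subseteq\omega_R$, and
\[
x_i\,\omega_R\ \subseteq\ Ru_i\ \cong\ x_iR .
\]
Comparing degrees in this inclusion gives the reduction to homology manifolds. Reading it as a map $\omega_R\to R$ gives $\MM^2\subseteq\tr(\omega_R)$. For a non-orientable manifold, a variable in the trace would force $\omega_R\cong\MM$, which has the wrong depth. We need no chains of facets, no orientation signs and no distinction on the characteristic.

Two steps have counterparts in \cite{MV}. The maps $\varphi_i$ in Proposition~\ref{p:manifold} are, up to scalars, those obtained in \cite[Proposition 3.9]{MV} from Gr\"abe's embedding, and the idea of following a map of degree zero along the edges comes from \cite[Proposition 3.4]{MV}. The canonical ideal of a path used in Proposition~\ref{p:low} is a case of a classical result of Hochster \cite[Section 5.7]{BH}; we derive it directly.

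\subsection*{Outline}
Section~\ref{s:stars} lists the standard facts we use, constructs the elements $u_i$ (Lemma~\ref{l:star}) and determines the complexes that can occur (Proposition~\ref{p:list}). Section~\ref{s:trace} computes their canonical traces and deduces Theorem~\ref{main}.

\section{Simplicial complexes whose vertex stars are Gorenstein}\label{s:stars}

From now on $\Delta$ is a $d$-dimensional simplicial complex with vertex set $\{1,\dots,n\}$, $n\ge1$, and $R=\kk[\Delta]$ is \emph{Cohen--Macaulay}. We use the $\ZZ^n$-grading $\deg x_i=\ee_i$, so a homogeneous element of $R$ is a scalar multiple of a monomial. For a set $C$ of vertices put $\ee_C=\sum_{v\in C}\ee_v$. The canonical module $\omega=\omega_R$ is the graded $\kk$-dual of $H^{d+1}_\MM(R)$. It has depth $d+1$; in particular, $\MM$ kills no nonzero element of $\omega$.

We write $\st(i)$ and $\lk(i)$ for the star and the link of a vertex $i$. A \emph{cone point} of a complex is a vertex lying in all its facets. A complex is a \emph{$\kk$-homology sphere} if the link $L$ of each face, the empty face included, has $\widetilde H_{\dim L}(L;\kk)\cong\kk$ and no other reduced homology. Such a complex has no cone point. We call $\Delta$ a \emph{$\kk$-homology manifold} if it is connected and every $\lk(i)$ is a $\kk$-homology sphere, and then \emph{$\kk$-orientable} if $H_d(\Delta;\kk)\ne0$. The length of a path is its number of edges.

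We use the following standard facts, in which $\Gamma$ is any simplicial complex.
\begin{itemize}
\item[(F1)] For a prime $\pp$, the ring $R_\pp$ is Gorenstein if and only if $\pp\not\supseteq\tr(\omega)$ \cite[Lemma 2.1]{HHS}.
\item[(F2)] (Reisner) $\Delta$ is pure, and the link $L$ of each face, including $L=\Delta$, has $\widetilde H_j(L;\kk)=0$ for $j<\dim L$ \cite[Corollaries 5.1.5 and 5.3.9]{BH}. So $L$ is connected if $\dim L\ge1$.
\item[(F3)] (Hochster, Stanley) $\kk[\Gamma]$ is Gorenstein if and only if deleting the cone points of $\Gamma$ leaves a $\kk$-homology sphere, possibly $\{\emptyset\}$ \cite[Theorem 5.6.1]{BH}.
\item[(F4)] (Hochster) $\omega_{\kk[\Gamma]}$ vanishes in degrees outside $\NN^n$, and its component of degree $0$ has the same dimension as $\widetilde H_{\dim\Gamma}(\Gamma;\kk)$ \cite[Theorem 5.3.8]{BH}.
\item[(F5)] If $A$ is a Stanley--Reisner ring and $I$ a monomial ideal with $\dim A/I=\dim A$, then $\omega_{A/I}\cong(0:_{\omega_A}I)$, preserving degrees. This is the dual of the equality $H^{\dim A}_\MM(A/I)=H^{\dim A}_\MM(A)\otimes_AA/I$.
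\end{itemize}

By (F1), $R$ is \emph{Gorenstein on the punctured spectrum} exactly when $\tr(\omega)$ contains a power of $\MM$, or equivalently when every $R_{x_i}$ is Gorenstein. Since $R_{x_i}=\kk[\lk(i)][x_i^{\pm1}]$ and $\kk[\st(i)]=\kk[\lk(i)][x_i]$, this says that all vertex links, or equivalently all vertex stars, are Gorenstein. By (F3), every cycle is Gorenstein, a set of isolated vertices is Gorenstein exactly when it has at most two elements, and a path is Gorenstein exactly when its length is at most two.

\begin{lemma}\label{l:star}
Suppose that $R$ is Gorenstein on the punctured spectrum, and let $C_i\ni i$ be the set of cone points of $\st(i)$. For each vertex $i$ there is $u_i\in\omega$ of degree $\ee_{C_i}$ such that
\[
\ann(u_i)=\ann(x_i)\qquad\text{and}\qquad x_i\,\omega\subseteq Ru_i .
\]
Moreover, for every edge $\{i,j\}$ of $\Delta$ we have $x_iu_j\neq0$ and $C_i\setminus\{i\}\subseteq C_j$.
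\end{lemma}

\begin{proof}
The ring $R/\ann(x_i)=\kk[\st(i)]$ is Gorenstein, so its canonical module is free of rank one. The generator has degree $\ee_{C_i}$. Indeed, for a homology sphere the generator has degree $0$ by (F4), and by (F3) our ring arises from such a ring by adjoining the variables $x_v$, $v\in C_i$, each of which adds $\ee_v$ to the degree.

As $\Delta$ is pure, (F5) identifies this canonical module with $(0:_\omega\ann(x_i))$, which contains $x_i\omega$. Let $u_i$ be its generator. For an edge $\{i,j\}$ we have $x_ix_j\ne0$, so $x_iu_j$ is a nonzero element of $Ru_i$. Hence $\ee_{C_i}\le\ee_i+\ee_{C_j}$ componentwise.
\end{proof}

\begin{proposition}\label{p:list}
If $R$ is Gorenstein on the punctured spectrum but not Gorenstein, then $\Delta$ is one of the following:
\begin{itemize}
\item[(a)] a set of at least three isolated vertices;
\item[(b)] a path of length at least three;
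\item[(c)] a $\kk$-homology manifold which is not $\kk$-orientable.
\end{itemize}
\end{proposition}

\begin{proof}
If $d=0$ we are in case (a). If $d=1$, then $\Delta$ is a connected graph in which each vertex has at most two neighbours. So it is a path or a cycle, and we are in case (b).

Let $d\ge2$, and suppose that $v\in C_i$ for some vertices $v\ne i$. Both $\Delta$ and $\lk(v)$ are connected, so the graph of $\Delta$ stays connected when $v$ is removed. By Lemma~\ref{l:star}, the property $v\in C_j$ passes from each vertex $j\neq v$ to its neighbours, so it holds for all $j$. Then every facet contains $v$, and $R=\kk[\st(v)]$ is Gorenstein, a contradiction. Thus $C_i=\{i\}$ for all $i$. No vertex link has a cone point, so $\Delta$ is a $\kk$-homology manifold by (F3).

It remains to exclude $H_d(\Delta;\kk)\neq0$. For $w\in[\omega]_0$ write $x_iw=\lambda_iu_i$ with $\lambda_i\in\kk$. On an edge $\{i,j\}$ we have $\lambda_ix_ju_i=\lambda_jx_iu_j$, so $\lambda_i=0$ if and only if $\lambda_j=0$. Hence $\lambda_1=0$ forces $\MM w=0$, that is, $w=0$. By (F4) this gives $\dim_\kk H_d(\Delta;\kk)\le1$. If equality held, $\Delta$ would be a $\kk$-homology sphere by (F2), and $R$ would be Gorenstein.
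\end{proof}

\section{The canonical trace of points, paths and homology manifolds}\label{s:trace}

\begin{proposition}\label{p:low}
If $\Delta$ is a set of at least three isolated vertices or a path of length at least three, then $\tr(\omega)=\MM$.
\end{proposition}

\begin{proof}
Since $R$ is not Gorenstein, it suffices to show that each variable lies in $\tr(\omega)$. Note that $x_i\in\tr(\omega)$ whenever $x_i\omega\cong x_iR$, because $\omega$ surjects onto $x_i\omega$.

For isolated vertices the stars are Gorenstein, and Lemma~\ref{l:star} shows that $x_i\omega$ is a nonzero submodule of $Ru_i\cong\kk[x_i]$. Hence $x_i\omega\cong\kk[x_i]\cong x_iR$.

For the path $1,2,\dots,n$, let $A$ be the Gorenstein ring of the cycle obtained by adding the edge $\{1,n\}$. Then $R=A/(x_1x_n)$, and (F5) gives $\omega\cong(0:_Ax_1x_n)=(x_2,\dots,x_{n-1})A$. This ideal meets $x_1x_nA$ in zero, so $\omega\cong(x_2,\dots,x_{n-1})R$. Therefore $x_2,\dots,x_{n-1}\in\tr(\omega)$. Moreover $x_1\omega\cong x_1x_2R\cong x_1R$, so $x_1\in\tr(\omega)$, and by symmetry $x_n\in\tr(\omega)$.
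\end{proof}

\begin{proposition}\label{p:manifold}
If $\Delta$ is a $\kk$-homology manifold which is not $\kk$-orientable, then $\tr(\omega)=\MM^2$.
\end{proposition}

\begin{proof}
A point is orientable, so $d\ge1$, and $[\omega]_0=0$ by (F4). The vertex links are homology spheres, so Lemma~\ref{l:star} applies with $\deg u_i=\ee_i$. For each edge $\{i,j\}$ it gives
\begin{equation}\label{e:edge}
x_iu_j=c_{ij}\,x_ju_i\qquad\text{with }0\ne c_{ij}\in\kk .
\end{equation}

\emph{The inclusion $\MM^2\subseteq\tr(\omega)$.} Let $\varphi_i$ be the composite
\[
\omega\xrightarrow{\ x_i\ }Ru_i\xrightarrow{\ u_i\mapsto x_i\ }R,
\]
which is well defined because $\ann(u_i)=\ann(x_i)$. Then $\varphi_i(u_i)=x_i^2$, and $\varphi_i(u_j)=c_{ij}x_ix_j$ for each edge $\{i,j\}$. These elements generate $\MM^2$.

\emph{The inclusion $\tr(\omega)\subseteq\MM^2$.} The trace is spanned by the elements $\varphi(w)$ with $\varphi\colon\omega\to R$ and $w\in\omega$ homogeneous. If the inclusion fails, then, after replacing $w$ by a multiple, we have $\varphi(w)=x_i$ for some such $\varphi,w$ and some $i$. Write $x_iw=ru_i$ with $r$ homogeneous, so that
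\[
r\,\varphi(u_i)=x_i^2 .
\]
The factor $r$ is not constant, since $\deg r=\deg w$ and $[\omega]_0=0$. Nor is $\varphi(u_i)$, since $x_j\varphi(u_i)\in x_iR$ for a neighbour $j$ of $i$, by \eqref{e:edge}. So $\varphi(u_i)$ is a nonzero scalar multiple of $x_i$, and $\varphi$ has degree $0$.

Consequently $\varphi(\omega)\subseteq\MM$, and $\varphi(u_j)=\mu_jx_j$ with $\mu_j\in\kk$ for all $j$. Applying $\varphi$ to \eqref{e:edge} gives $\mu_l=c_{jl}\mu_j$ for every edge $\{j,l\}$. As $\mu_i\ne0$ and $\Delta$ is connected, no $\mu_j$ vanishes. Thus $\varphi(\omega)=\MM$, and $\varphi$ is injective on each $Ru_j$. It follows that $x_j\ker\varphi\subseteq\ker\varphi\cap Ru_j=0$ for all $j$, whence $\ker\varphi=0$ and $\omega\cong\MM$. This is impossible: $\depth\omega=\depth R=d+1\ge2$, whereas the sequence $0\to\MM\to R\to\kk\to0$ gives $\depth\MM=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
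If $\tr(\omega)$ is $R$, $\MM$ or $\MM^2$, then $R$ is Gorenstein on the punctured spectrum by (F1). Conversely, suppose that $R$ is Gorenstein on the punctured spectrum. Then either $R$ is Gorenstein and $\tr(\omega)=R$, or $\Delta$ appears in Proposition~\ref{p:list}. By Propositions~\ref{p:low} and~\ref{p:manifold}, every complex of type (a) or (b) has trace $\MM$, and every complex of type (c) has trace $\MM^2$. This proves (X). Since $R\supsetneq\MM\supsetneq\MM^2$, it also proves (Y) and (Z), including the reformulations in parentheses.
\end{proof}

\begin{thebibliography}{GHHM}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1998.

\bibitem[GHHM]{GHHM} O. Gasanova, J. Herzog, T. Hibi and S. Moradi, \emph{Rings of Teter type}, Nagoya Math. J. \textbf{248} (2022), 1005--1033.

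\bibitem[Gr1]{Gr1} H.-G. Gr\"abe, \emph{The canonical module of a Stanley--Reisner ring}, J. Algebra \textbf{86} (1984), 272--281.

\bibitem[Gr2]{Gr2} H.-G. Gr\"abe, \emph{\"Uber den Stanley--Reisner-Ring von Quasimannigfaltigkeiten}, Math. Nachr. \textbf{117} (1984), 161--174.

\bibitem[HHS]{HHS} J. Herzog, T. Hibi and D. I. Stamate, \emph{The trace of the canonical module}, Israel J. Math. \textbf{233} (2019), 133--165.

\bibitem[KM]{KM} S. Kumashiro and S. Miyashita, \emph{Canonical traces of graded fiber products: applications to disconnected Stanley--Reisner rings}, arXiv:2506.04899.

\bibitem[M24]{M24} S. Miyashita, \emph{Levelness versus nearly Gorensteinness of homogeneous rings}, J. Pure Appl. Algebra \textbf{228} (2024); arXiv:2206.00552.

\bibitem[M26]{M26} S. Miyashita, \emph{Cube-freeness and a square formula for canonical trace ideals of Stanley--Reisner rings}, arXiv:2611.00714.

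\bibitem[MV]{MV} S. Miyashita and M. Varbaro, \emph{The canonical trace of Stanley--Reisner rings that are Gorenstein on the punctured spectrum}, Int. Math. Res. Not. (2025), no.~12, rnaf176; arXiv:2412.12860.

\end{thebibliography}

\end{document}
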